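\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{multirow}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newenvironment{proof}{\noindent\textit{Proof.}}{\hfill$\Box$\par\medskip}

\title{Polylogarithmic bounds for the halfspace range closest-pair problem\\ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A range closest-pair (RCP) data structure stores a set $S$ of $n$ points and returns, for a query range $X$, the closest pair of $S \cap X$.
Halfplane queries in $\R^2$ can be answered in logarithmic time with linear space.
For halfspace queries in $\R^3$, the best known query time with near-linear space was about $n^{2/3}$.
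We give an exact data structure for halfspace queries in $\R^3$ with $n \log^{O(1)} n$ space and $\log^{O(1)} n$ worst-case query time.
The bounds hold for every dataset, although quadratically many pairs can occur as answers.
The main tool is a data structure for two sets of segments separated by a plane: given a halfspace, it either confirms that the halfspace contains a segment or rules out one of the two sets.
We also show that the same bounds in $\R^4$ would give polylogarithmic query time and near-linear space for the online version of Hopcroft's problem.
Finally, for halfspace, ball, and simplex queries in $\R^d$, we lower the query time from $n^{1-\Theta(1/d^2)}$ to $n^{1-\Theta(1/d)}$.
\end{abstract}

\section{Introduction}
Finding the closest pair of a point set and searching a point set with query ranges are two of the oldest tasks in computational geometry.
The \textit{range closest-pair} (RCP) problem joins them.
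A dataset $S$ of $n$ points and a collection $\mathcal{X}$ of ranges, the \textit{query space}, are fixed in advance.
One wants a small data structure that quickly returns the closest pair of $S \cap X$ for any given $X \in \mathcal{X}$.

The usual range-search techniques do not apply directly, because the answers for two parts of a dataset do not determine the answer for their union.
Most of the efficient planar solutions avoid this obstacle by showing that there are only near-linearly many \textit{candidate pairs}, i.e., pairs that are the answer to some query.
They then store these pairs and search for the shortest one inside the query range.
For halfspaces in $\R^3$, both steps break down.
There can be $\Omega(n^2)$ candidate pairs.
Moreover, deciding whether a query halfspace contains one of $n$ given segments is at least as hard as deciding whether a query line in the plane contains one of $n$ given points, which is the online version of Hopcroft's problem.

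Xue, Li, Rahul, and Janardan \cite{xue2018new} solved the halfplane RCP problem optimally and asked what can be done in higher dimensions.
Chan, Rahul, and Xue \cite{chan2019range} obtained sublinear query times, including about $n^{2/3}$ for halfspaces in $\R^3$.
Ordinary halfspace range reporting in $\R^3$ needs only logarithmic search time \cite{afshani2009optimal}.
In this paper, we remove the polynomial gap between these two problems.

\subsection{Our contributions, techniques, and related work}
Table~\ref{tab-results} compares our bounds with the earlier ones.
The notation $\tO(\cdot)$ hides factors polylogarithmic in the input size, and the dimension $d$ is a constant.

\begin{table}[h]
    \centering
    \renewcommand{\arraystretch}{1.25}
    \begin{tabular}{|c|c|c|c|}
        \hline
        Query & Source & \textsf{Space} & \textsf{Qtime} \\
        \hline
        Halfplane in $\R^2$ & \cite{xue2018new} & $O(n)$ & $O(\log n)$ \\
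        \hline
        \multirow{2}{*}{Halfspace in $\R^3$} & \cite{chan2019range} & $\tO(n)$ & $\tO(n^{2/3})$ \\
        \cline{2-4}
        & \textbf{Theorem~\ref{thm-main}} & \boldmath $\tO(n)$ & \boldmath $\log^{O(1)} n$ \\
        \hline
        \multirow{2}{*}{Halfspace in $\R^d$, $d \geq 6$} & \cite{chan2019range} & $\tO(n)$ & $\tO(n^{1-1/(d \lfloor d/2 \rfloor)})$ \\
        \cline{2-4}
        & \textbf{Theorem~\ref{thm-high}} & \boldmath $\tO(n)$ & \boldmath $\tO(n^{1-1/(2d)})$ \\
        \hline
        \multirow{2}{*}{Ball in $\R^d$, $d \geq 5$} & \cite{chan2019range} & $\tO(n)$ & $\tO(n^{1-1/((d+1) \lceil d/2 \rceil)})$ \\
        \cline{2-4}
        & \textbf{Theorem~\ref{thm-high}} & \boldmath $\tO(n)$ & \boldmath $\tO(n^{1-1/(2d+2)})$ \\
        \hline
        \multirow{2}{*}{Simplex in $\R^d$, $d \geq 3$} & \cite{chan2019range} & $\tO(n)$ & $\tO(n^{1-1/(2d^2)})$ \\
        \cline{2-4}
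        & \textbf{Theorem~\ref{thm-high}} & \boldmath $\tO(n)$ & \boldmath $\tO(n^{1-1/(4d+1)})$ \\
        \hline
    \end{tabular}
    \caption{Earlier and new worst-case bounds. Theorem~\ref{thm-high} holds for every $d \geq 2$; the table shows the dimensions in which it is an improvement.}
    \label{tab-results}
\end{table}

\noindent
$\bullet$ \textbf{Related work.}
The RCP problem goes back to Shan et al.\ \cite{shan2003spatial}.
In the plane, near-linear space and polylogarithmic query time are known for orthogonal ranges \cite{bae2019closest,gupta2014data,xue2018new}, for halfplanes \cite{xue2018new}, and for translates of a fixed polygon or smooth convex body \cite{xue2019translate}.
An earlier halfplane solution by Abam et al.\ \cite{abam2013power} used semi-separated pair decompositions, which we also use.
The work closest to ours is \cite{chan2019range}.
Besides the bounds in the table, it proves that orthogonal RCP queries in $\R^3$ are as hard as set-intersection queries, so polylogarithmic time is unlikely for boxes in $\R^3$.
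\smallskip

\noindent
$\bullet$ \textbf{Our contributions.}
Our main result is Theorem~\ref{thm-main}: halfspace RCP queries in $\R^3$ can be answered exactly in polylogarithmic time with near-linear space.
Nothing is assumed about the distribution or the spread of the points.
Theorem~\ref{thm-hard} gives evidence that three is the last dimension with such bounds, by reducing slab-emptiness queries in $\R^{d-2}$ to halfspace RCP queries in $\R^d$.
Theorem~\ref{thm-high} brings the query exponent in $\R^d$ down to $1-\Theta(1/d)$, the form familiar from simplex range search.

These results have limits.
The powers of $\log n$ in Theorem~\ref{thm-main} are large, and we have not optimized them.
For its preprocessing we prove only a polynomial bound, whereas the slower data structure of \cite{chan2019range} is built in subquadratic time.
Theorem~\ref{thm-hard} is a reduction, not an unconditional lower bound.
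\smallskip

\noindent
$\bullet$ \textbf{Our techniques.}
We search for the approximate \textit{position} of the closest pair, one coordinate at a time.
A packing argument then recovers the pair exactly.
The search has two parts.

The first part deals with explicitly stored pairs, viewed as segments.
Suppose a plane separates two sets of segments.
We cannot quickly decide whether a halfspace contains a segment of a prescribed set.
However, we show that one can always decide this for \textit{one of the two} sets, or else learn that some segment is contained.
This is enough to guide a binary search.

The second part reduces the number of pairs to be stored.
We form classes of data points and inspect the leftmost and rightmost points of polylogarithmically many classes inside the query halfspace.
If none of them reveals the position of the answer, then the answer is a \textit{pinned} pair.
A forbidden-pattern argument shows that there are only $\tO(n)$ pinned pairs.
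The classes are built with shallow cuttings and planar separators.
These tools have been used together before (see, e.g., \cite{afshani2009optimal}), and the idea of setting aside a fraction of the points for a later phase comes from Chan \cite{chan2010dynamic}.
\smallskip

\noindent
$\bullet$ \textbf{Organization.}
Section~\ref{sec-notation} fixes notation and recalls standard tools.
Section~\ref{sec-three} proves the main result, Section~\ref{sec-high} treats higher dimensions, and Section~\ref{sec-conclusion} lists open questions.
One auxiliary lemma is proved in Appendix~\ref{appx-prfs}.

\subsection{Notations and Preliminaries} \label{sec-notation}

\noindent
$\bullet$ \textbf{Points and pairs.}
The coordinates of $p \in \R^3$ are $p.x$, $p.y$, and $p.z$.
``Left'' and ``right'' refer to the $x$-coordinate.
After a rotation, we may assume that no two data points agree in any coordinate.
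The \textit{length} of a pair $(a,b)$ is the Euclidean distance $\dist(a,b)$.
Ties between lengths are broken by a fixed rule, so the closest pair of a set is unique.
\smallskip

\noindent
$\bullet$ \textbf{Halfspaces.}
Query ranges are closed.
A \textit{lower halfspace} in $\R^3$ is a set $H = \{p : F_H(p) \leq 0\}$, where
\begin{equation*}
    F_H(p) = p.z - \alpha \cdot p.x - \beta \cdot p.y - \gamma .
\end{equation*}
We call $\beta$ the \textit{time} of $H$.
For a segment $s$, let $F_H(s)$ be the maximum of $F_H$ on $s$.
Thus $s \subseteq H$ iff $F_H(s) \leq 0$.
\smallskip

\noindent
$\bullet$ \textbf{Data structures.}
We work in the real RAM model.
Following \cite{xue2018new}, we write $\mathsf{Space}(\mathcal{D}(S))$ and $\mathsf{Qtime}(\mathcal{D}(S))$ for the space and the worst-case query time of a data structure $\mathcal{D}$ built on $S$.
All our searches in $\R^3$ use the following standard structure.
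A \textit{box} is a product of intervals, which may be open, closed, or unbounded.

\begin{lemma} \label{lem-basic}
Suppose each of $m$ items has a point in $\R^3$ and $O(1)$ real keys, and let $k$ be a constant.
With $\tO(m)$ space, the following query can be answered in $\tO(1)$ time.
Given a box in the key space, an open or closed halfspace, and one of the keys, consider the items whose keys lie in the box and whose points lie in the halfspace.
Report the $k$ of them that are smallest \textnormal{(}or largest\textnormal{)} in the given key, or all of them if there are fewer.
\end{lemma}
\begin{proof}
Build a range tree \cite{berg2008computational} on the ranks of the keys.
For each canonical subset, store a Dobkin--Kirkpatrick hierarchy \cite{dobkin1983fast} of the convex hull of its points; this has linear size and finds an extreme point in logarithmic time.
We can now test in $\tO(1)$ time whether any item qualifies.
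Each reported item is found by a binary search on the rank of the given key.
\end{proof}

\noindent
$\bullet$ \textbf{One-sided search.}
An \textit{index tree} is a balanced binary tree with leaves $1,\dots,m$ in this order.
We identify each node with the set $J$ of the leaves below it.

\begin{lemma} \label{lem-search}
Let $i$ be an unknown leaf of an index tree.
Suppose every node $J$ has a test that passes or fails, and that can fail only if $i \leq \max J$.
With $O(\log m)$ tests, we can find a leaf $j$ such that either $i = j$, or $i$ belongs to a node whose test was performed and passed.
\end{lemma}
\begin{proof}
Walk down from the root, always testing the left child of the current node.
Move to the left child if the test fails, and to the right child otherwise.
A failed test shows that $i$ is not in the right child.
So the walk can leave the path to $i$ only at a step where the left child contains $i$ and passes.
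\end{proof}

\noindent
$\bullet$ \textbf{Semi-separated pairs.}
We need the following form of the semi-separated pair decomposition.

\begin{lemma}[\cite{abam2012new}] \label{lem-sspd}
For a set $S$ of $n$ points in $\R^3$, one can compute in expected polynomial time pairs $(A_1,B_1),\dots,(A_N,B_N)$ of nonempty subsets of $S$ such that \\
$\bullet$ any two points of $S$ can be named $a,b$ so that $(a,b) \in A_i \times B_i$ for some $i$; \\
$\bullet$ $\diam(A_i) < \dist(a,b)$ for all $i$ and all $(a,b) \in A_i \times B_i$; \\
$\bullet$ $\sum_{i=1}^N (|A_i|+|B_i|) = \tO(n)$.
\end{lemma}

\section{Halfspace query in $\R^3$} \label{sec-three}
Let $S \subseteq \R^3$ be a dataset of size $n$.
We first check that storing all candidate pairs is too expensive.
For $1 \leq i,j \leq n/2$ and a tiny $\varepsilon>0$, let $a_i = \varepsilon \cdot (0,i,i^2)$ and $b_j = 4^j \cdot (1,0,-j)$.
The halfspace $z \leq (\frac12-j)x + 2iy - \varepsilon i^2$ contains exactly the points $a_i,b_j,b_{j+1},\dots$, and their closest pair is $(a_i,b_j)$.
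So there can be $\Omega(n^2)$ candidate pairs.

We therefore aim at something weaker than the answer itself.
An \textit{$x$-locator} for $S$ is a data structure of size $\tO(n)$ that, given a halfspace $H$, outputs a list of numbers in $\tO(1)$ time.
If $S \cap H$ has a closest pair $(a,b)$, of length $\delta$, then some number in the list must be within $2\delta$ of both $a.x$ and $b.x$.
We define $y$- and $z$-locators in the same way.

\begin{lemma} \label{lem-locator}
Given locators for the three coordinates, halfspace RCP queries on $S$ can be answered in $\tO(1)$ time with $\tO(n)$ space.
\end{lemma}
\begin{proof}
Let $H$ be the query, and suppose $S \cap H$ has closest pair $(a,b)$ of length $\delta$.
The Cartesian product of the three lists consists of $\tO(1)$ points.
For one of these points $c$, the cube of side $4\delta$ centered at $c$ contains $a$ and $b$.
This cube splits into $8^3 = 512$ cubes of diameter less than $\delta$, so it contains at most $512$ points of $S \cap H$.

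For every point $c$ of the product, we cover $\R^3$ by the pyramid
\begin{equation*}
    \{p : p.x - c.x \geq \max\{|p.y-c.y|,|p.z-c.z|\}\}
\end{equation*}
and its five symmetric copies with apex $c$.
This pyramid is a box with respect to the keys $p.x \pm p.y$ and $p.x \pm p.z$, and inside it the $L_\infty$-distance from $c$ is $p.x - c.x$.
So Lemma~\ref{lem-basic} reports, in each pyramid, the $512$ points of $S \cap H$ that are $L_\infty$-nearest to $c$.
Altogether we obtain $\tO(1)$ points of $S \cap H$, among them $a$ and $b$, and we return their closest pair.
If $|S \cap H| \leq 1$, fewer than two distinct points are reported and we return nothing.
\end{proof}

\noindent
By symmetry, it remains to construct an $x$-locator.
If the boundary of $H$ is perpendicular to the $x$-axis, then $S \cap H$ is a prefix or a suffix of $S$ in $x$-order, and we store all these $O(n)$ answers.
Every other halfspace becomes a lower halfspace after possibly exchanging $y$ with $z$ and then possibly negating $z$.
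We build one copy of the data structure for each of these four choices.
Hence, \textit{in the construction of the $x$-locator, all queries are lower halfspaces}.
All segments considered below have endpoints with different $x$-coordinates.

\subsection{Preliminary: Two-sided data structures} \label{sec-twosided}
The next lemma is our main tool.
We stress that the data structure chooses which of the three statements to make.

\begin{lemma} \label{lem-twosided}
Let $L$ and $R$ be sets of segments in $\R^3$, $m$ segments in total, lying strictly to the left and strictly to the right of a plane $x=c$, respectively.
There is a data structure of size $\tO(m)$ that, given a lower halfspace $H$, makes one of the following statements correctly in $\tO(1)$ time. \\
$\bullet$ $H$ contains a segment of $L \cup R$. \\
$\bullet$ $H$ contains no segment of $L$. \\
$\bullet$ $H$ contains no segment of $R$.
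\end{lemma}
\begin{proof}
Assume $c=0$ and $m \geq 2$.
We call $L$ and $R$ the two \textit{sides}.
For a segment $s$, let $s^\inn$ be its endpoint nearer to the plane $x=0$, and $s^\out$ its other endpoint.
Write the line supporting $s$ as $s(x) = (x,y_s(x),z_s(x))$, where $y_s$ and $z_s$ are affine functions.
If $H$ has time $\beta$, then for any segments $s,t$ and any $x$,
\begin{equation} \label{eq-diff}
    F_H(s(x)) - F_H(t(x)) = (z_s(x)-z_t(x)) - \beta \cdot (y_s(x)-y_t(x)).
\end{equation}
This quantity depends on $H$ only through $\beta$.
We define two relations between segments $s$ and $t$ on opposite sides.
\smallskip

\noindent
$\bullet$ We say $t$ \textit{blocks} $s$ at time $\beta$ if (\ref{eq-diff}) is positive for all $x$ in the $x$-range of $t$.
It is enough to check the two endpoints of $t$, so these times form an open interval.

\noindent
$\bullet$ We say $s$ \textit{controls} $t$ if $y_s - y_t$ does not change sign on the open half-line ($x<0$ or $x>0$) that contains the $x$-range of $t$.
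\smallskip

\noindent
An affine function changes sign at most once.
Therefore, \textit{of any two segments on opposite sides, at least one controls the other}.
Write $y_t(x) = \mu_t x + \nu_t$.
Then $s$ fails to control $t$ iff $(\mu_s-\mu_t)(\nu_s-\nu_t)$ is negative (when $s \in L$) or positive (when $s \in R$).
For a given $s$, this describes two boxes with respect to the keys $\mu_t,\nu_t$.

The \textit{lifespan} of $s$ is the convex hull of the set of times at which no segment blocks $s$.
It is a closed interval, possibly empty or unbounded, and we use its endpoints as two more keys of $s$.
We say $s$ is \textit{alive} during its lifespan and \textit{dead} at all other times.
A dead segment is blocked by some segment.
An alive segment may also be blocked, but \textit{not by a segment that it controls}.
Indeed, if $s$ controls $t$, then (\ref{eq-diff}) is monotone in $\beta$, in the same direction for all $x$ in the $x$-range of $t$.
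So if $t$ blocks $s$ at time $\beta$, it does so at all later times or at all earlier times, and $\beta$ is outside the lifespan of $s$.

Finally, we give the segments distinct \textit{ranks}, to be chosen below.
We store each side in three copies of the structure of Lemma~\ref{lem-basic}, with all the above keys and with the points $s^\inn$, $s^\out$, and $s^\inn - s^\out$, respectively.

Let $H$ be a query, and write $F = F_H$.
The words alive, dead, and blocked now refer to the time of $H$.
Call an alive segment $s$ \textit{rising} if $F(s^\inn) > F(s^\out)$, and \textit{falling} otherwise.
The inequality says that $s^\inn - s^\out$ lies in an open halfspace determined by $H$, so Lemma~\ref{lem-basic} can search among the rising segments.
A falling segment is contained in $H$ iff its outer endpoint is.
The query is answered in three steps.
\smallskip

\textbf{[Step 1]}
We look for a dead segment $s$ with $s^\inn \in H$.
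If there is one, we state that $H$ contains a segment.
To see that this is correct, note that $s \subseteq H$ if $F(s^\out) \leq F(s^\inn)$.
Otherwise, $F$ decreases along the line of $s$ from $s^\out$ to $s^\inn$ and beyond, so $F(s(x))<0$ on the opposite side.
Some segment $t$ blocks $s$, and $F(t(x)) < F(s(x)) < 0$ on its $x$-range, so $t \subseteq H$.

If there is no such $s$, then $H$ contains no dead segment, and we continue.
\smallskip

\textbf{[Step 2]}
We first observe that
\begin{equation} \label{eq-control}
    \text{if $s$ is rising and controls $t$, then } F(t) > F(s).
\end{equation}
Indeed, $t$ does not block $s$, so $F(t(x)) \geq F(s(x))$ for some $x$ in the $x$-range of $t$.
Since $s$ is rising, $F(s(x)) > F(s^\inn) = F(s)$ for this $x$.

If $L$ has no rising segment, we check whether an alive segment of $L$ has its outer endpoint in $H$.
This decides whether $H$ contains a segment of $L$, and we are done.
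Otherwise, let $s$ be any rising segment of $L$.
As long as the side opposite to $s$ has a rising segment that $s$ does not control, we replace $s$ by the one of smallest rank.
Each replacement takes $\tO(1)$ time.
The new segment controls the old one, so $F(s)$ strictly decreases by (\ref{eq-control}), and the process stops.
\smallskip

\textbf{[Step 3]}
Let $s$ be the final segment of Step 2.
If $s \subseteq H$, we are done.
Otherwise $F(s)>0$, and by (\ref{eq-control}) no segment controlled by $s$ is contained in $H$.
The remaining alive segments of the opposite side are all falling, because the process stopped.
Using Lemma~\ref{lem-basic}, we check whether one of them has its outer endpoint in $H$.
If so, $H$ contains a segment.
If not, $H$ contains no segment of the side opposite to $s$.
\smallskip

It remains to choose the ranks so that Step 2 always makes $O(\log m)$ replacements.
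We use the standard bound on the number of records in a random permutation.
For a fixed query, list the rising segments of one side by nondecreasing value of $F$.
A \textit{record} is a segment whose rank is smaller than the ranks of all its predecessors in the list.
Let $s$ and $t$ be rising segments on opposite sides.
One of them controls the other, so (\ref{eq-control}) shows that $s$ fails to control $t$ iff $F(t)<F(s)$.
Hence each replacement picks the segment of smallest rank in a prefix of one of the two lists, and this segment is a record.
No segment is picked twice.

Choose the ranks by a uniformly random permutation.
In a fixed list of length $k$, the $j$-th segment is a record with probability $1/j$, and these events are independent.
So the number $Y$ of records satisfies
\begin{equation*}
    \mathbb{E}[2^Y] = \prod_{j=1}^k (1+1/j) = k+1 \leq m^2,
\end{equation*}
and $\Pr[Y \geq C \log_2 m] \leq m^{2-C}$.
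Now consider, in the $(\alpha,\beta)$-plane, the lines on which two segment endpoints have equal values of $F$, and the lines on which $\beta$ is an endpoint of a lifespan.
The two lists depend only on the face of this arrangement that contains $(\alpha,\beta)$.
There are $O(m^2)$ lines and hence $O(m^4)$ faces of all dimensions.
For a large constant $C$, with probability at least $1/2$, every list of every face has fewer than $C \log_2 m$ records.
We fix such a choice of ranks.
\end{proof}

\subsection{Locating a stored pair} \label{sec-stored}
Lemma~\ref{lem-twosided} lets us find the position of the first segment, in any prescribed order, that lies in a query halfspace.

\begin{lemma} \label{lem-stored}
Let $s_1,\dots,s_m$ be segments in $\R^3$.
There is a data structure of size $\tO(m)$ that, given a lower halfspace $H$, outputs a list of numbers in $\tO(1)$ time with the following property.
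If $s_i$ is the first segment contained in $H$, then some number in the list lies in the $x$-range of $s_i$.
\end{lemma}
\begin{proof}
Take an index tree on $1,\dots,m$.
At each node $J$, we build an interval tree on $\{s_j : j \in J\}$.
Its root stores a median $c$ of the $x$-coordinates of the endpoints.
It also stores the data structure of Lemma~\ref{lem-twosided} for the set $L$ of segments strictly to the left of $x=c$ and the set $R$ of segments strictly to the right.
The two subtrees are built recursively on $L$ and $R$, each of which has at most half of the segments.
Every segment is stored $O(\log^2 m)$ times, so the total space is $\tO(m)$.

The test of $J$ walks down its interval tree.
At each node, it outputs $c$ and queries the two-sided data structure.
If the reply is that $H$ contains a segment, the test fails.
Otherwise one side is ruled out, and the walk moves to the other.
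The test passes when the walk reaches an empty set.

A failed test shows that $i \leq \max J$.
If the test passes, then the walk has never ruled out a segment contained in $H$.
So every $s_j \subseteq H$ with $j \in J$ meets one of the planes $x=c$ on the walk.
We apply Lemma~\ref{lem-search}, and also output the $x$-coordinate of an endpoint of the segment at the final leaf.
In both cases of that lemma, we have output a number in the $x$-range of $s_i$.
\end{proof}

\subsection{Choosing the pairs to be stored} \label{sec-pinned}
We now select $\tO(n)$ pairs so that any other answer can be located by simple searches on single points.
We start with two partition lemmas.
They are stated for multisets, and a halfspace \textit{meets} a multiset if it contains one of its points.
The first lemma follows from shallow cuttings and planar separators; see Appendix~\ref{appx-prfs}.

\begin{lemma} \label{lem-shallow}
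There is a constant $c_0$ with the following property.
Let $P$ be a multiset of $m$ points in $\R^3$, let $k \in \{1,\dots,m\}$, and let $0<\eta<1$.
One can remove at most $\eta m$ points and partition the others into groups of size at most $c_0 k/\eta^2$, so that every lower halfspace containing at most $k$ points of $P$ meets at most one group.
\end{lemma}

\noindent
If the points of $P$ are colored, we say a halfspace is \textit{rainbow} for $P$ when it contains at most one point of each color.

\begin{lemma} \label{lem-rainbow}
A multiset $P$ of $m$ colored points in $\R^3$ can be partitioned into $O(1+\log^4 m)$ \textbf{classes}, and each class into \textbf{blocks}, such that \\
$\bullet$ the points of each block have distinct colors; \\
$\bullet$ every lower halfspace that is rainbow for $P$ meets at most one block of each class.
\end{lemma}
\begin{proof}
Set $\lambda = \lceil \log_2 m \rceil + 1$, $\eta = 1/(2\lambda)$, and $D = \lceil 2c_0/\eta^2 \rceil$.
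We describe a \textit{phase} of $\lambda$ rounds that puts at least half of its points into $\lambda D = O(\lambda^3)$ classes and sets the others aside.
Repeating on the points set aside, for at most $\lambda$ phases in total, proves the lemma.

During a phase, we maintain disjoint groups such that every rainbow lower halfspace meets at most one group.
At first, all points of the phase form one group.
A round treats each group $G$ as follows.

For every color that occurs at most $D$ times in $G$, number its points in $G$ by $1,2,\dots$.
The points of $G$ with number $j$ form a block, and these blocks, taken over all groups, form the $j$-th class of the round.
Such a class has both required properties.

Let $G'$ be the rest of $G$, and suppose it is nonempty.
Each of its colors occurs more than $D$ times, so a rainbow halfspace contains at most $k = \lfloor |G'|/D \rfloor$ points of $G'$, where $k \geq 1$.
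Apply Lemma~\ref{lem-shallow} to $G'$, set the removed points aside, and replace $G$ by the resulting groups.
This preserves the invariant.
Each new group has size at most $c_0 k/\eta^2 \leq |G|/2$.

Thus no group is left after $\lambda$ rounds.
The fraction of the points set aside is at most $\lambda \eta = 1/2$.
\end{proof}

\noindent
Take the pairs $(A_1,B_1),\dots,(A_N,B_N)$ of Lemma~\ref{lem-sspd}, numbered so that $\diam(A_1) \leq \cdots \leq \diam(A_N)$.
Let $\mathcal{T}$ be an index tree on $1,\dots,N$.
For a node $J$ of $\mathcal{T}$, let $P_J$ be the multiset that has, for each $j \in J$, a copy of $A_j$ with color $j$.
We partition every $P_J$ into classes and blocks by Lemma~\ref{lem-rainbow}.

Fix a node $J$, a class $Q$ of $P_J$, and an index $i \in J$.
Let $(a,b) \in A_i \times B_i$ be a pair such that the copy of $a$ with color $i$ belongs to $Q$.
We say $(a,b)$ is \textit{left-pinned} for $(Q,i)$ if $b.x < a.x$ and some lower halfspace $H$ satisfies the following conditions.
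\smallskip

\noindent
\textbf{(i)} $(a,b)$ is the closest pair of $S \cap H$. \\
\textbf{(ii)} $H$ meets only one block of $Q$. \\
\textbf{(iii)} $H$ contains a point $p$ of $Q$ with $p.x \leq a.x - \dist(a,b)$.
\smallskip

\noindent
We call $H$ a \textit{witness} and $p$ a \textit{pin}.
\textit{Right-pinned} pairs are defined by reversing the $x$-axis.
To count these pairs, we use one forbidden configuration.

\begin{lemma} \label{lem-forbidden}
Let $H_1,H_2,H_3$ be lower halfspaces with times $\beta_1 \leq \beta_2 \leq \beta_3$.
There are no points $p,u,a$ with $p.x \leq u.x \leq a.x$ such that $p,a \in H_2 \backslash (H_1 \cup H_3)$ and $u \in (H_1 \cap H_3) \backslash H_2$.
\end{lemma}
\begin{proof}
Let $F'$ be a convex combination of $F_{H_1}$ and $F_{H_3}$ with the same $y$-coefficient as $F_{H_2}$.
Then $F_{H_2} - F'$ is an affine function of $x$ alone.
It would be negative at $p$ and $a$ and positive at $u$, which is impossible.
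\end{proof}

\begin{lemma} \label{lem-pinned}
At most $2(|A_i|+|B_i|)$ pairs are left-pinned for $(Q,i)$.
The same bound holds for right-pinned pairs.
\end{lemma}
\begin{proof}
By symmetry, we consider left-pinned pairs.
Choose a witness $H_\phi$ and a pin $p_\phi$ for each such pair $\phi$.
Write the pairs in a sequence, each pair once, by nondecreasing time of their witnesses.
We call $a$ the \textit{head} and $b$ the \textit{tail} of $(a,b)$.

Suppose $\phi$ and $\phi'$ have different heads $a$ and $a'$.
The copies of $a$ and $a'$ with color $i$ lie in different blocks of $Q$.
By (ii), $p_\phi$ lies in the block of $a$, while $H_{\phi'}$ meets only the block of $a'$.
Therefore,
\begin{equation} \label{eq-private}
    a,\, p_\phi \in H_\phi \backslash H_{\phi'}.
\end{equation}
A \textit{run} is a maximal set of consecutive pairs in the sequence with a common head.
We first count the runs and then the pairs.
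\smallskip

\textbf{[Step 1]}
We claim that the sequence has no subsequence $\phi_1,\phi_2,\phi_3$ with heads $a',a,a'$ where $a'.x < a.x$.
Suppose it does, and let $\phi_2 = (a,b)$.
Since $\dist(a,a') \leq \diam(A_i) < \dist(a,b)$, condition (iii) gives $p_{\phi_2}.x < a'.x < a.x$.
By (\ref{eq-private}), the points $p_{\phi_2},a',a$ and the three witnesses form the configuration excluded by Lemma~\ref{lem-forbidden}.
This proves the claim.

Any subsequence of four pairs whose heads alternate between two points would contain such a triple.
So the heads of the runs form a Davenport--Schinzel sequence of order $2$: adjacent terms differ, and there is no alternation of length four.
Such a sequence on $k$ symbols has length at most $2k-1$ \cite{sharir1995davenport}.
Hence there are fewer than $2|A_i|$ runs.
\smallskip

\textbf{[Step 2]}
Mark the longest pair of each run.
We claim that an unmarked pair $\phi = (a,b)$ is the first or the last pair with tail $b$ in the whole sequence.

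Suppose instead that $\phi_1 = (a_1,b)$ precedes $\phi$ and $\phi_3 = (a_3,b)$ follows it.
The pairs are distinct, so $a_1 \neq a$ and $a_3 \neq a$.
Thus the whole run of $\phi$ lies between $\phi_1$ and $\phi_3$.
Let $\phi_2 = (a,b')$ be the marked pair of this run.
It is the closest pair of $S \cap H_{\phi_2}$ and is longer than $(a,b)$, so $b \notin H_{\phi_2}$.
On the other hand, $b \in H_{\phi_1} \cap H_{\phi_3}$.
Also,
\begin{equation*}
    p_{\phi_2}.x \leq a.x - \dist(a,b') \leq a.x - \dist(a,b) \leq b.x < a.x .
\end{equation*}
By (\ref{eq-private}), the points $p_{\phi_2},b,a$ and the witnesses of $\phi_1,\phi_2,\phi_3$ again contradict Lemma~\ref{lem-forbidden}.
\smallskip

So there are fewer than $2|A_i|$ marked pairs and at most $2|B_i|$ unmarked pairs.
\end{proof}

\noindent
Let $\varPsi$ be the set of all pairs that are left- or right-pinned for some node $J$, class $Q$ of $P_J$, and index $i \in J$.
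Each index lies in $O(\log n)$ nodes, and each node has $O(\log^4 n)$ classes.
Lemmas~\ref{lem-sspd} and~\ref{lem-pinned} give $|\varPsi| = \tO(n)$.

\subsection{Combining the two parts}
We can now build the $x$-locator.
We sort the pairs of $\varPsi$ from shortest to longest and store them, as segments, in the data structure of Lemma~\ref{lem-stored}.
We also number the blocks of each class of each $P_J$, and store the class in the structure of Lemma~\ref{lem-basic}, with the block number and the $x$-coordinate as keys.
The total space is $\tO(n)$.

For a query $H$, the test of a node $J$ of $\mathcal{T}$ is as follows.
For each class $Q$ of $P_J$, find the smallest and the largest block number in $Q \cap H$.
If they differ for some class, the test fails.
Otherwise it passes, and it outputs the $x$-coordinates of the leftmost and rightmost points of every nonempty $Q \cap H$.
We run the search of Lemma~\ref{lem-search} with this test.
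At the final leaf $j$, we output the $x$-coordinate of any point of $A_j$.
Finally, we output the list that Lemma~\ref{lem-stored} returns for $\varPsi$.
All of this takes $\tO(1)$ time.

\begin{theorem} \label{thm-main}
There exists a halfspace RCP data structure $\mathcal{A}$ in $\R^3$ such that \\
$\bullet$ For any $S \subseteq \R^3$ of size $n$, $\mathsf{Space}(\mathcal{A}(S)) = n \log^{O(1)} n$ and $\mathsf{Qtime}(\mathcal{A}(S)) = \log^{O(1)} n$. \\
$\bullet$ $\mathcal{A}(S)$ can be built in expected polynomial time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem-locator}, the first statement follows once we show that the above data structure is an $x$-locator.
Let $(a,b) \in A_i \times B_i$ be the closest pair of $S \cap H$, and let $\delta$ be its length.
We show that some output number is within $\delta$ of $a.x$, and hence within $2\delta$ of $b.x$.

If the test of $J$ fails, then $H$ is not rainbow for $P_J$ by Lemma~\ref{lem-rainbow}.
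So $H$ contains two points of $A_j$ for some $j \in J$.
Then $\diam(A_j) \geq \delta > \diam(A_i)$, and thus $i < j$.
Hence Lemma~\ref{lem-search} applies.
If the search ends at the leaf $i$, we are done, because $\diam(A_i) < \delta$.

Otherwise, $i$ belongs to a node $J$ that passed its test.
Let $Q$ be the class of $P_J$ containing the copy of $a$ with color $i$.
Assume $b.x<a.x$; the other case is symmetric.
Let $p$ be the leftmost point of $Q \cap H$, so that $p.x \leq a.x$ and $p.x$ has been output.
\smallskip

\textbf{[Case 1]}
If $p.x > a.x - \delta$, then $p.x$ is within $\delta$ of $a.x$.

\textbf{[Case 2]}
If $p.x \leq a.x - \delta$, then $(a,b)$ is left-pinned for $(Q,i)$, with witness $H$ and pin $p$.
Here condition (ii) holds because the test passed.
So $(a,b) \in \varPsi$, and it is the first pair of $\varPsi$ contained in $H$.
Lemma~\ref{lem-stored} outputs a number in $[b.x,a.x]$, which is within $\delta$ of $a.x$.
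\smallskip

For the second statement, note that halfspaces cut off only $O(n^3)$ different subsets of $S$, and these can be enumerated in polynomial time.
The partitions of Lemmas~\ref{lem-shallow} and~\ref{lem-rainbow} are then computed in polynomial time by following their proofs.
Conditions (i)--(iii) depend only on $S \cap H$, so $\varPsi$ is found by checking all the subsets.
In Lemma~\ref{lem-twosided}, the lifespans are computed from their definition.
A random choice of ranks is verified by visiting all faces of the arrangement, and it succeeds with probability at least $1/2$.
\end{proof}

\noindent
Theorem~\ref{thm-main} contains cap queries on a sphere and disk queries in the plane as special cases.
For the latter, lift each $p \in \R^2$ to $(p,\varepsilon \lVert p \rVert^2)$.
Disks become halfspaces, and a small enough $\varepsilon>0$ preserves all strict inequalities between lengths.

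\section{Queries in higher dimensions} \label{sec-high}

\subsection{Hardness} \label{sec-hard}
A \textit{slab-emptiness} query on a point set in $\R^k$ gives a vector $w \neq 0$ and numbers $c$ and $\tau \geq 0$.
It asks whether some data point $u$ satisfies $|\langle w,u \rangle - c| \leq \tau$.
For $k=2$ and $\tau=0$, this is the online version of Hopcroft's problem.
Partition trees answer such queries in $\tO(n^{1-1/k})$ time with linear space \cite{matousek1992efficient}.
For $k \geq 2$, Erickson \cite{erickson2000space} proved that near-linear space forces polynomial query time in the partition-graph model.

The following reduction spreads pairs of points along an extra axis, a device used for orthogonal queries in \cite{chan2019range}.

\begin{theorem} \label{thm-hard}
Let $d \geq 4$.
A halfspace RCP data structure in $\R^d$ with space $f(n)$ and query time $g(n)$ gives a slab-emptiness data structure in $\R^{d-2}$ with space $f(2n)+O(1)$ and query time $g(2n)+O(1)$.
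\end{theorem}
\begin{proof}
Given $u_1,\dots,u_n \in \R^{d-2}$, choose $M > 2 \max_i \lVert (u_i,1) \rVert$.
For each $i$, create the \textit{twins} $(u_i,1,iM)$ and $(-u_i,-1,iM)$ in $\R^{d-2} \times \R \times \R$.
Two of these points are at distance less than $M$ iff they are twins.
The halfspace $\{(\xi,\theta,\zeta) : \langle w,\xi \rangle - c\theta \leq \tau\}$ contains both twins of $u_i$ iff $|\langle w,u_i \rangle - c| \leq \tau$.
So the slab is nonempty iff this halfspace has a closest pair of length less than $M$.
\end{proof}

\noindent
Taking $d=4$ and dropping the last coordinate also justifies our remark in the introduction about segments contained in a halfspace in $\R^3$.

\subsection{Halfspace, ball, and simplex queries}
Let $S \subseteq \R^d$ be a dataset of size $n$, where $d \geq 2$.
We keep the first stage of the method of \cite{chan2019range} and replace the second.
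For a query $X$ and a parameter $t$, the first stage finds a set $U \subseteq S \cap X$ of size $O(n/t)$, together with the closest pair of $(S \cap X) \backslash U$.
We recall how this is done.
We use the fact that the $k$ points in an intersection of $O(1)$ halfspaces can be reported in $\tO(n^{1-1/d}+k)$ time with $\tO(n)$ space \cite{matousek1992efficient}.
\smallskip

\noindent
$\bullet$ \textbf{Halfspaces.}
Set $t = n^{1/d}$.
By the cutting lemma \cite{chazelle1993cutting}, the dual space has a partition into $O(t^d) = O(n)$ relatively open simplices, each crossed by $O(n/t)$ dual hyperplanes, which supports point location in $O(\log n)$ time with $O(n)$ space.
For each cell $\Delta$, store the closest pair of the set $K_\Delta$ of data points that lie in every halfspace represented in $\Delta$.
For a query $X$ in $\Delta$, let $U = (S \cap X) \backslash K_\Delta$.
The dual hyperplanes of its points cross $\Delta$, so $|U| = O(n/t)$.
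Membership in $K_\Delta$ is given by $O(1)$ linear inequalities, so $O(1)$ reporting queries find $U$ in $\tO(n/t)$ time.

\noindent
$\bullet$ \textbf{Balls.}
Lift the points to a paraboloid in $\R^{d+1}$ and proceed in the same way with $t = n^{1/(d+1)}$.
Distances are still measured in $\R^d$.

\noindent
$\bullet$ \textbf{Simplices.}
Set $r = \lceil n^{2d/(4d+1)} \rceil$ and $t = r^{1/d}$.
By the partition theorem \cite{matousek1992efficient}, $S$ splits into $O(r)$ parts of size $O(n/r)$, each enclosed in a simplex, so that any hyperplane crosses $O(r^{1-1/d})$ of the simplices.
Store the closest pair of the union of any two parts, equal or not.
Let $U$ consist of the points of $S \cap X$ whose part has a simplex not contained in $X$.
The first stage takes $O(r^2+n/t) = O(n/\sqrt{t})$ time.
\smallskip

\noindent
It remains to find the answer when it has a point in $U$.
We do this by treating separately the points with sparse and with dense neighborhoods.

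\begin{theorem} \label{thm-high}
For every $d \geq 2$, there exist RCP data structures in $\R^d$ with $\tO(n)$ space whose query time is \\
$\bullet$ $\tO(n^{1-1/(2d)})$ for halfspaces; \\
$\bullet$ $\tO(n^{1-1/(2d+2)})$ for balls; \\
$\bullet$ $\tO(n^{1-1/(4d+1)})$ for simplices.
\end{theorem}
\begin{proof}
In each case, the claimed bound is $\tO(n/\sigma)$ for $\sigma = \lfloor \sqrt{t} \rfloor$.
For $p \in S$, let $\rho(p)$ be the $L_\infty$-distance from $p$ to its $\sigma$-th $L_\infty$-nearest neighbor in $S \backslash \{p\}$.
Let $(a,b)$ be the closest pair of $S \cap X$, with length $\delta$.
If $a,b \notin U$, the first stage finds it.
So assume $a \in U$.
\smallskip

\textbf{[Case 1]}
Suppose $\rho(a) > \delta$.
Then $b$ is one of the $\sigma$ nearest neighbors of $a$ in the $L_\infty$-distance.
Range trees for the $2d$ pyramids around a point, as in the proof of Lemma~\ref{lem-locator} but without a halfspace, report these neighbors in $\tO(\sigma)$ time.
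We do this for every point of $U$ and keep the shortest resulting pair inside $X$.
The time is $\tO(\sigma n/t) = \tO(n/\sigma)$.
\smallskip

\textbf{[Case 2]}
Suppose $\rho(a) \leq \delta$.
Then $a$ and $b$ both belong to $Z = \{p \in S \cap X : \rho(p) \leq 2\delta\}$.
The cube of side $4\delta$ centered at a point of $Z$ contains more than $\sigma$ points of $S$.
The points of $Z$ are at distance at least $\delta$ from each other, so each point of $S$ lies in $O(1)$ of these cubes.
Hence $|Z| \leq k$ for some $k = O(n/\sigma)$ that does not depend on the query.

Sort $S$ by $\rho$, and store a range-reporting data structure at each node of an index tree for this order.
We can test whether a prefix has at most $k$ points in $X$ by querying $O(\log n)$ nodes, and aborting any query that exceeds the time bound for $k$ outputs.
This takes $\tO(n/\sigma)$ time.
By binary search, we find the longest such prefix and report its points in $X$.
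They include all of $Z$, and we compute their closest pair in $\tO(k)$ time.
\smallskip

We run the first stage and both procedures, and return the shortest pair found.
\end{proof}

\section{Conclusion and future work} \label{sec-conclusion}
We have shown that halfspace RCP queries in $\R^3$ need only near-linear space and polylogarithmic time, and that the same bounds in $\R^4$ would carry over to the online version of Hopcroft's problem.
We have also improved the query exponents for halfspaces, balls, and simplices in high dimensions.

Several questions remain.
The first is whether the data structure of Theorem~\ref{thm-main} can be built in near-linear time; the main obstacles are the lifespans and the pinned pairs.
The second is whether $O(n)$ space and $O(\log n)$ query time, as for halfplanes, are possible in $\R^3$.
Finally, for halfspaces with $d \geq 4$, our query exponent is $1-1/(2d)$, while the slab-emptiness problem in Theorem~\ref{thm-hard} can be solved with exponent $1-1/(d-2)$.
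In particular, can halfspace RCP queries in $\R^4$ be answered in $\tO(\sqrt{n})$ time with near-linear space?

\begin{thebibliography}{99}

\bibitem{abam2013power}
M.~A. Abam, P.~Carmi, M.~Farshi, and M.~Smid.
On the power of the semi-separated pair decomposition.
\textit{Computational Geometry}, 46, 2013.

\bibitem{abam2012new}
M.~A. Abam and S.~Har-Peled.
New constructions of SSPDs and their applications.
\textit{Computational Geometry}, 45, 2012.

\bibitem{afshani2009optimal}
P.~Afshani and T.~M. Chan.
Optimal halfspace range reporting in three dimensions.
In \textit{Proc.\ SODA}, 2009.

\bibitem{bae2019closest}
S.~W. Bae and M.~Smid.
Closest-pair queries in fat rectangles.
arXiv:1809.10531, 2018.

\bibitem{berg2008computational}
M.~de~Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars.
\textit{Computational Geometry: Algorithms and Applications}.
Springer, 3rd edition, 2008.

\bibitem{chan2010dynamic}
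T.~M. Chan.
A dynamic data structure for 3-D convex hulls and 2-D nearest neighbor queries.
\textit{Journal of the ACM}, 57, 2010.

\bibitem{chan2019range}
T.~M. Chan, S.~Rahul, and J.~Xue.
Range closest-pair search in higher dimensions.
In \textit{Proc.\ WADS}, 2019. arXiv:1905.01029.

\bibitem{chan2015optimal}
T.~M. Chan and K.~Tsakalidis.
Optimal deterministic algorithms for 2-d and 3-d shallow cuttings.
In \textit{Proc.\ SoCG}, 2015.

\bibitem{chazelle1993cutting}
B.~Chazelle.
Cutting hyperplanes for divide-and-conquer.
\textit{Discrete \& Computational Geometry}, 9, 1993.

\bibitem{dobkin1983fast}
D.~P. Dobkin and D.~G. Kirkpatrick.
Fast detection of polyhedral intersection.
\textit{Theoretical Computer Science}, 27, 1983.

\bibitem{erickson2000space}
J.~Erickson.
Space-time tradeoffs for emptiness queries.
\textit{SIAM Journal on Computing}, 29, 2000.

\bibitem{gupta2014data}
P.~Gupta, R.~Janardan, Y.~Kumar, and M.~Smid.
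Data structures for range-aggregate extent queries.
\textit{Computational Geometry}, 47, 2014.

\bibitem{lipton1980applications}
R.~J. Lipton and R.~E. Tarjan.
Applications of a planar separator theorem.
\textit{SIAM Journal on Computing}, 9, 1980.

\bibitem{matousek1992efficient}
J.~Matou\v{s}ek.
Efficient partition trees.
\textit{Discrete \& Computational Geometry}, 8, 1992.

\bibitem{matousek1992reporting}
J.~Matou\v{s}ek.
Reporting points in halfspaces.
\textit{Computational Geometry}, 2, 1992.

\bibitem{shan2003spatial}
J.~Shan, D.~Zhang, and B.~Salzberg.
On spatial-range closest-pair query.
In \textit{Proc.\ SSTD}, 2003.

\bibitem{sharir1995davenport}
M.~Sharir and P.~K. Agarwal.
\textit{Davenport--Schinzel Sequences and Their Geometric Applications}.
Cambridge University Press, 1995.

\bibitem{xue2018new}
J.~Xue, Y.~Li, S.~Rahul, and R.~Janardan.
New bounds for range closest-pair problems.
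In \textit{Proc.\ SoCG}, 2018. arXiv:1712.09749.

\bibitem{xue2019translate}
J.~Xue, Y.~Li, S.~Rahul, and R.~Janardan.
Searching for the closest-pair in a query translate.
In \textit{Proc.\ SoCG}, 2019. arXiv:1807.09498.

\end{thebibliography}

\newpage
\noindent
{\LARGE \textbf{Appendix}}
\appendix
\section{Missing proofs} \label{appx-prfs}
\subsection{Proof of Lemma~\ref{lem-shallow}}
We use two known results, both of which have polynomial-time constructions.
\smallskip

\noindent
$\bullet$ \textbf{Shallow cuttings} \cite{chan2015optimal,matousek1992reporting}.
For $m$ planes in general position in $\R^3$ and $1 \leq k \leq m$, the points with at most $k$ planes strictly below them can be covered by $O(m/k)$ possibly unbounded tetrahedra, each intersecting $O(k)$ planes.

\noindent
$\bullet$ \textbf{Planar separators} \cite{lipton1980applications}.
For any $r \geq 1$, a planar graph with $v$ vertices has $O(v/\sqrt{r})$ vertices whose deletion leaves only connected components with at most $r$ vertices.
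\smallskip

\textbf{[Step 1]}
We pass to the dual space.
A lower halfspace $H$ is represented by the point $(\alpha,\beta,\gamma)$, and a point $p \in P$ by the plane $p^* : \gamma = p.z - \alpha \cdot p.x - \beta \cdot p.y$.
Then $p \in H$ iff $p^*$ passes through or below the point representing $H$.
For each sub-multiset $P \cap H$ of size at most $k$, choose one \textit{representative} dual point.
By slightly increasing $\gamma$, we may assume that it lies on none of the planes.
There are finitely many representatives.
So we can perturb the planes, making them distinct and in general position, without changing which planes are below which representatives.
\smallskip

\textbf{[Step 2]}
Take a shallow cutting of the planes.
Clip its tetrahedra to a bounded box that has all representatives in its interior, and keep only the clipped cells that contain a representative.
Let $\Pi$ be the convex hull of these cells.
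It is a three-dimensional polytope with $O(m/k)$ vertices, and it contains all representatives.

Say a point $p \in P$ \textit{conflicts} with a vertex of $\Pi$ if $p^*$ is strictly below that vertex.
Every vertex of $\Pi$ belongs to a cell that we kept.
A plane below the vertex either intersects this cell or passes below a representative in it.
Hence every vertex has $O(k)$ conflicts.

Triangulate the facets of $\Pi$ by diagonals, and let $\varGamma$ be the resulting planar graph.
The vertices in conflict with a fixed point $p$ induce a connected subgraph of $\varGamma$.
Indeed, the height above $p^*$ is an affine function.
From every vertex, some path of edges of $\Pi$ with increasing height leads to the face of maximum height, and the graph of this face is connected.
\smallskip

\textbf{[Step 3]}
Apply the separator theorem to $\varGamma$ with $r = C/\eta^2$, where $C$ is a large constant.
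Remove from $P$ every point that conflicts with a deleted vertex.
The number of removed points is $O(k) \cdot O(m/(k\sqrt{r}))$, which is at most $\eta m$ if $C$ is large enough.

By Step 2, the conflicts of each remaining point lie in a single component of the remaining graph.
We form one group for each component, consisting of the remaining points that conflict with its vertices.
Each point without conflicts forms a group by itself.
Every group has size $O(rk) = O(k/\eta^2)$.

Let $H$ be a lower halfspace containing at most $k$ points of $P$, and let $q$ be the representative of $P \cap H$.
The upward vertical ray from $q$ meets some triangle of the boundary of $\Pi$.
For each $p \in P \cap H$, the plane $p^*$ is strictly below $q$, so $p$ conflicts with a vertex of this triangle.
If $p$ was not removed, then that vertex was not deleted.
The undeleted vertices of a triangle are pairwise adjacent and hence lie in one component.
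Therefore, $H$ meets at most one group.
\hfill $\Box$

\end{document}
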